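# A short proof of the Naumkin–Raphaël theorem on traveling waves of the mass-critical fractional NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naumkin and Raphaël constructed traveling waves of every mass below the ground-state mass and described them in the small-mass limit. We give a short elementary proof of existence, convergence to the NLS soliton, uniqueness, and the tail asymptotics. One lemma gives both existence and the limit. Two parts of the original statements, the tail constants and convergence in every Sobolev space, are false as printed. We prove this and establish corrected versions.

## 1. The result

Fix $1<s<2$. Let $D=-i\partial_x$, let the Fourier transform be unitary, and put
$$f(z)=|z|^{2s}z,\qquad P(v)=\frac1{s+1}\int_{\mathbb R}|v|^{2s+2}.$$
A traveling wave $e^{i\gamma t}v(x-2\beta t)$ of $i\partial_t\psi-|D|^s\psi+f(\psi)=0$ solves
$$(|D|^s-2\beta D+\gamma)v=f(v).\tag{1}$$
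This is the Euler–Lagrange equation of the problem
$$\text{minimize }\ E_\beta(v)=\frac12\int(|\xi|^s-2\beta\xi)|\hat v|^2-\frac12P(v)\ \text{ over } v\in H^{s/2},\ \|v\|_2^2=N.\tag{2}$$
Let $N_*=\|Q\|_2^2$, where $Q$ is the ground state of $|D|^sQ+Q=Q^{2s+1}$. We quote one result beyond textbook analysis, the sharp Gagliardo–Nirenberg inequality [W2, FL]:
$$P(v)\le\Big(\frac{\|v\|_2^2}{N_*}\Big)^s\int|\xi|^s|\hat v|^2.\tag{3}$$
Its sharp constant serves only to identify the threshold $N_*$.

For $\beta>0$ set
$$c=\tfrac{s(s-1)}2,\quad m=c^{-1/s},\quad \xi_*=(2\beta/s)^{1/(s-1)},\quad \kappa=N^{s/(2-s)},\quad \Lambda=c\kappa^2\xi_*^s .$$
Define the *profile* $u$ and its multiplier $\theta$ by
$$v(x)=\Lambda^{1/(2s)}e^{i\xi_*x}u(\kappa\xi_*x),\qquad \gamma=(s-1)\xi_*^s+\Lambda\theta.\tag{4}$$
Call $u$ *centered* if $u(0)=\max|u|$. Since $H^{s/2}\subset C_0(\mathbb R)$, a translation and a phase rotation always achieve this.

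The solitons
$$R_\theta(x)=((s+1)\theta)^{1/(2s)}\operatorname{sech}^{1/s}(s\sqrt\theta\,x)$$
solve $-R_\theta''+\theta R_\theta=f(R_\theta)$ and have mass $\theta^{1/s-1/2}\|R_1\|_2^2$. This mass equals $m$ exactly when $\theta=\lambda:=(c\|R_1\|_2^{2s})^{-2/(2-s)}$. Write $R=R_\lambda$ and $\mu=\sqrt\lambda$.

**Theorem 1.** *Let $\beta>0$.*

1. *For every $0<N<N_*$, problem (2) has a minimizer, and it solves (1) for some real $\gamma$.*
2. *As $N\to0$, the centered profiles of minimizers satisfy $\theta\to\lambda$ and $u\to R$ in $H^r$ for every $r<3s+\frac32$.*
3. *For $N<N_0(s)$, the minimizer is unique up to translation and phase. Its centered profile satisfies $\|u-R\|_{H^2}+|\theta-\lambda|\le C\kappa$.*
4. *As $N\to0$, uniformly in $x\in\mathbb R$,*
$$|u(x)-R(x)|\le o(1)\,W(x),\qquad W(x)=e^{-\mu|x|}+\frac{\kappa^{2+s}}{(1+|x|)^{1+s}}.$$

*All limits and constants are uniform in $\beta$.*

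### Previous work

The four parts correspond to Theorems 1.1–1.4 of Naumkin and Raphaël [NR], whose proof is the only one I know. Following [FJL], they obtain existence from strict subadditivity and continuity of the minimal energy, combined with a profile decomposition. The limit needs a second argument, with a frequency splitting and the compactness theorem for the local NLS. Uniqueness uses uniform invertibility of the nonlocal linearization and modulation. The tails use root tracking, a dyadic iteration and weighted energy estimates.

Waves of prescribed *frequency* were constructed in [HS] for the cubic equation and in [H, BLSS] for general dispersion. The proof in [BLSS] uses the $pqr$ lemma, Lieb's translation lemma and the Brezis–Lieb lemma. These results do not prescribe the mass.

### What is new

- **One lemma gives existence and the limit** (§3). Centering at the maximum rules out vanishing in one line. No concentration-compactness, profile decomposition or translation lemma is needed.
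- **One difference quotient gives uniqueness and the new rate $O(\kappa)$** (§5). Centering replaces modulation, and the only linearized problem is an ODE.
- **One supremum gives the tails** (§6), once the resolvent kernel is written down.

I use several known ideas. The splitting in §3 is the missing-mass argument of Lieb and Brezis–Lieb [Li, BL]. Uniqueness near a nondegenerate limit appears in [Le, CHS], and normalized differences are standard in local uniqueness proofs. The pairing with $\partial_\theta R_\theta$ is as in [W1]. The rescaling and the contour in §6 come from [NR].

### Differences from the printed statements

I refer to the arXiv version of [NR].

*Misprints.* There the threshold is once printed as $\|Q\|_2$, the phase of the profile has an extra $\xi_*$, and the formula for $\theta$ lacks a factor $\kappa^{-2}$. The value $\beta=0$ must also be excluded. For $0<N<N_*$, (3) gives $E_0>0$, while dilations show that the infimum is $0$.

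*The tail constants.* Since $R=\frac1{2\mu}e^{-\mu|\cdot|}*f(R)$, part 4 gives
$$u(x)=\frac{e^{-\mu|x|}}{2\mu}\int e^{\mu y}f(R(y))\,dy+\big(o_{N\to0}(1)+o_{|x|\to\infty}(1)\big)W(x).$$
This is the expansion of [NR, Theorem 1.4], with the same error term, but with $\mathcal C_1=1/(2\mu)$ and $\mathcal C_2=0$. The expansion determines its constants, so the printed ones are wrong. Their $\mathcal C_1$ is too large by a factor $\sqrt{2\pi}$. Their $\mathcal C_2\neq0$ contains the oscillation $e^{-ix/\kappa}$, which was taken outside a convolution.

*The range of $r$.* In [NR], part 2 is asserted for all $r$ by repeatedly differentiating the equation. But $f$ is not smooth at $0$, and the assertion is false.

**Proposition 2.** *For every $s$ sufficiently close to $2$, there are arbitrarily small $N$ for which $u\notin H^{3s+3/2}$.*

Thus the range in part 2 is sharp for these $s$. I do not decide whether it is sharp for the remaining $s$. Proposition 2 is proved in the appendix, which the proof of Theorem 1 does not use.

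## 2. Rescaling

Put $n(z)=|1+z|^s-1-sz$ and
$$a_\kappa(\xi)=\frac{n(\kappa\xi)}{c\kappa^2},\qquad a_0(\xi)=\xi^2,$$
$$J_\kappa(u)=\int a_\kappa|\hat u|^2-P(u),\qquad I_\kappa=\inf\{J_\kappa(u):u\in H^{s/2},\ \|u\|_2^2=m\}.$$
Under (4), the constraint $\|v\|_2^2=N$ becomes $\|u\|_2^2=m$, and
$$2E_\beta(v)=\frac{N\Lambda}{m}J_\kappa(u)-(s-1)\xi_*^sN.$$
So (2) is equivalent to the problem $I_\kappa$, which does not involve $\beta$. The range $N<N_*$ becomes $\kappa<\kappa_*:=N_*^{s/(2-s)}$. A minimizer satisfies
$$(a_\kappa(D)+\theta)u=f(u),\qquad m\theta=sP(u)-I_\kappa.\tag{5}$$
The first equation is (1), and the second follows by pairing it with $u$.

By strict convexity, $n(z)>0$ for $z\ne0$. Also $n(z)=cz^2+O(|z|^3)$, and $n(z)/|z|^s\to1$ at infinity. Hence
$$a_\kappa(\xi)\asymp\xi^2(1+\kappa|\xi|)^{s-2},\qquad |a_\kappa(\xi)-\xi^2|\le C\kappa|\xi|^3.\tag{6}$$

*Coercivity.* Let $0\le\kappa\le\kappa_1<\kappa_*$. For mass $m$, the constant in (3) is $b=1/(c\kappa_*^{2-s})$. Fix $b'$ with $b<b'<1/(c\kappa_1^{2-s})$. We have $a_\kappa\ge b'|\xi|^s$ when $|\kappa\xi|$ is large, and $a_\kappa\ge\xi^2/C$ otherwise. So $a_\kappa\ge b'|\xi|^s-C$ everywhere, and
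$$J_\kappa(u)\ge(b'-b)\int|\xi|^s|\hat u|^2-C\qquad\text{if }\|u\|_2^2=m.\tag{7}$$

*Negativity.* By (6), $J_\kappa(t^{1/2}R(t\,\cdot))\le Ct^2-t^sP(R)$. Taking $t$ small gives $I_\kappa\le-c_0<0$, with $c_0$ independent of $\kappa$.

## 3. Existence and the limit

**Lemma 3.** *Let $\kappa_j\to\kappa$ in $[0,\kappa_*)$. Let $u_j$ be centered, of mass $m$, with $J_{\kappa_j}(u_j)-I_{\kappa_j}\to0$. Then, along a subsequence, $I_{\kappa_j}\to I_\kappa$ and $u_j$ converges in $L^2\cap L^\infty$ to a centered minimizer for $I_\kappa$.*

*Proof.* Write $a_j,J_j,I_j$ for the objects with parameter $\kappa_j$. By (7), a subsequence converges weakly in $H^{s/2}$, hence pointwise and boundedly, to a centered function $u$. Since
$$c_0+o(1)\le P(u_j)\le m\,u_j(0)^{2s},$$
we have $u\ne0$. Write $\|u\|_2^2=tm$ with $0<t\le1$, and put $w_j=u_j-u$. Then $\|w_j\|_2^2\to(1-t)m$. We claim that
$$J_j(u_j)=J_j(u)+J_j(w_j)+o(1).\tag{8}$$

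The error in $P$ is at most $C\int|uw_j|(|u|^{2s}+|w_j|^{2s})\le C\|uw_j\|_2$, which tends to $0$ by dominated convergence. For the quadratic part, $\sqrt{a_j}\,\hat u_j$ is bounded in $L^2$, so it converges weakly to $\sqrt{a_\kappa}\,\hat u\in L^2$. By (6), $a_j\le Ca_\kappa$ for large $j$, so $\sqrt{a_j}\,\hat u$ converges strongly to the same limit. The cross term therefore tends to $0$, which proves (8).

If $w$ has mass $\tau m>0$, the inequality $J_j(w/\sqrt\tau)\ge I_j$ reads
$$J_j(w)\ge\tau I_j+(\tau^{-s}-1)P(w).$$
In particular $J_j(w)\ge\tau I_j$ for $0\le\tau\le1$. Applying these bounds to $u$ and $w_j$ in (8) gives
$$I_j\ge tI_j+(t^{-s}-1)P(u)+(1-t)I_j+o(1).$$
Hence $t=1$. So $u_j\to u$ in $L^2$, and in $L^\infty$ by interpolation.

Now (8) gives $J_j(u)=I_j+o(1)$. For any $w$ of mass $m$ with $J_\kappa(w)<\infty$, we have $I_j\le J_j(w)$. Dominated convergence yields $J_\kappa(u)=\lim I_j\le J_\kappa(w)$. ∎

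Taking $\kappa_j=\kappa$ and a centered minimizing sequence **proves part 1**.

Next let $u$ be a centered minimizer for $I_0$. It solves $-u''+\theta u=f(u)$ and lies in $H^2$. The quantities
$$\operatorname{Im}(\bar uu')\qquad\text{and}\qquad |u'|^2-\theta|u|^2+\frac{|u|^{2s+2}}{s+1}$$
are constant and vanish at infinity. With centering, this gives $u'(0)=0$ and $u(0)^{2s}=(s+1)\theta$. By ODE uniqueness $u=R_\theta$, and the mass forces $\theta=\lambda$. Lemma 3 and (5) now show that all centered minimizers satisfy
$$u\to R\ \text{ in }L^2\cap L^\infty,\qquad\theta\to\lambda\qquad(\kappa\to0).\tag{9}$$

## 4. Sobolev convergence

For small $\kappa$, (5), (6) and (9) give
$$\|u\|_{H^{r+s}}\le C\|f(u)\|_{H^r}.\tag{10}$$
Since $f\in C^3$ and $s>1$, taking $r=0,1,2,3$ in turn bounds $u$ in $H^4$.

To reach the full range, put $\sigma=2s+\frac32$. We claim that *for $3<r<\sigma$, a bound on $u$ in $H^{\lceil r\rceil}$ gives a bound on $f(u)$ in $H^r$.* (This threshold is familiar for real-valued functions [RS].)

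By a dyadic partition of unity, write $f=\sum_{\varepsilon\in2^{\mathbb Z}}f_\varepsilon$, where $f_\varepsilon(z)=\varepsilon^{2s+1}\phi(z/\varepsilon)$ and $\phi$ is smooth and supported in $\frac14\le|z|\le1$. Only $\varepsilon\le C$ contribute to $f(u)$. Let $y$ be $\operatorname{Re}u$ or $\operatorname{Im}u$, and let $y_\varepsilon=\max(-\varepsilon,\min(y,\varepsilon))$. Then
$$\int_{|u|\le\varepsilon}(y')^4\le\int y_\varepsilon'\,(y')^3=-3\int y_\varepsilon\,(y')^2y''\le C\varepsilon.$$

For $3\le j\le\lceil r\rceil$, expand $\partial_x^j[f_\varepsilon(u)]$ by the chain rule. One term is bounded by $C\varepsilon^{2s+1-j}|u'|^j\mathbf 1_{|u|\le\varepsilon}$. The others have $L^2$ norm $O(\varepsilon^{2s+2-j})$. Thus $\|f_\varepsilon(u)\|_{H^j}\le C\varepsilon^{\sigma-j}$. Interpolation gives $\|f_\varepsilon(u)\|_{H^r}\le C\varepsilon^{\sigma-r}$, and summing proves the claim.

Using the claim in (10) for the integers $r<\sigma$ bounds $u$ in $H^{\lceil\sigma\rceil}$. One more use bounds $u$ in $H^{r+s}$ for every $r<\sigma$. Interpolating with (9) **proves part 2**.

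## 5. Uniqueness and the rate

Let $(u,\theta)$ and $(\tilde u,\tilde\theta)$ be centered minimizers, with their multipliers, for $\kappa$ and for $\tilde\kappa\in\{0,\kappa\}$. Both assertions of part 3 follow from the estimate
$$\Delta:=\|u-\tilde u\|_{H^2}+|\theta-\tilde\theta|\le C(\kappa-\tilde\kappa)\qquad\text{for small }\kappa.$$

Suppose it fails. Then along a sequence $\kappa\to0$ we have $\Delta>0$ and $\kappa-\tilde\kappa=o(\Delta)$. Pass to a subsequence so that $(u-\tilde u)/\Delta\rightharpoonup w$ in $H^2$ and $(\theta-\tilde\theta)/\Delta\to\tau$. Subtracting the equations gives
$$(a_\kappa(D)+\theta)\frac{u-\tilde u}\Delta=\frac{f(u)-f(\tilde u)}\Delta-\frac{\theta-\tilde\theta}\Delta\,\tilde u-\frac{(a_\kappa-a_{\tilde\kappa})(D)\tilde u}\Delta.$$

The last term tends to $0$ in $H^1$ by (6). Both $u$ and $\tilde u$ tend to $R$ in $H^2$, and multiplication by the real differential $f'(R)$ is compact from $H^2$ to $H^1$. So the right side converges strongly in $H^1$ to $f'(R)w-\tau R$.

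The symbols $(1+|\xi|)/(a_\kappa+\theta)$ are uniformly bounded and converge pointwise. Hence $(u-\tilde u)/\Delta\to w$ strongly in $H^2$, and
$$\|w\|_{H^2}+|\tau|=1.\tag{11}$$
Writing $w=w_1+iw_2$, we obtain
$$L_+w_1:=-w_1''+\lambda w_1-(2s+1)R^{2s}w_1=-\tau R,\qquad -w_2''+\lambda w_2-R^{2s}w_2=0.$$
Equality of the masses gives $\int w_1R=0$. Centering gives $w_1'(0)=w_2(0)=0$.

The function $\dot R=\partial_\theta R_\theta|_{\theta=\lambda}$ satisfies $L_+\dot R=-R$, and $\int R\dot R>0$ by the mass formula. So
$$0=\int w_1R=-\int(L_+w_1)\dot R=\tau\int R\dot R,$$
and $\tau=0$. Now $w_1$ solves the same ODE as $R'$, and $w_2$ the same ODE as $R$. The two Wronskians are constant and vanish at infinity, so $w_1\in\mathbb RR'$ and $w_2\in\mathbb RR$. Since $R''(0)\ne0$ and $R(0)\ne0$, we get $w=0$. This contradicts (11) and **proves part 3**.

## 6. The tails

We have $u=G*f(u)$ and $R=G_0*f(R)$, where
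$$G(x)=\frac1{2\pi}\int\frac{e^{ix\xi}\,d\xi}{a_\kappa(\xi)+\theta}=\overline{G(-x)},\qquad G_0(x)=\frac{e^{-\mu|x|}}{2\mu}.$$

**The kernel.** Extend $n$ holomorphically to each side of the line $\operatorname{Re}z=-1$. On the two closed half-planes its only zero is $z=0$:

- On the right, $n(z)=2cz^2\int_0^1(1-t)(1+tz)^{s-2}dt$, and the integrand has positive real part.
- On the left, $n(-1-y)=y^s+sy+s-1$ with $\operatorname{Re}y\ge0$. This is positive for real $y$. Otherwise its imaginary part has the sign of $\operatorname{Im}y$.

So $|n(z)|\asymp|z|^2(1+|z|)^{s-2}$, and all zeros of $a_\kappa+\theta$ lie in a fixed disc. There $a_\kappa+\theta=\xi^2+\lambda+O(\kappa)$, by part 3. By Rouché's theorem there is exactly one zero $\zeta$ in the upper half-plane, and
$$\zeta=i\mu+O(\kappa),\qquad\alpha:=\frac i{a_\kappa'(\zeta)}=\frac1{2\mu}+O(\kappa).$$

The two boundary values of $n$ at $-1+it$ are $n_\pm(t)=(\pm it)^s+s-1-ist$, and $|n_\pm(t)|\asymp(1+t)^s$. Close the contour in the two upper quadrants with corner $-1/\kappa$. The arcs contribute nothing because $s>1$. For $x\ge0$ this gives
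$$G(x)=\alpha e^{i\zeta x}+\kappa e^{-ix/\kappa}g(x/\kappa),\tag{12}$$
where
$$g(y)=\frac{c\sin(\pi s/2)}\pi\int_0^\infty\frac{t^se^{-ty}\,dt}{(n_+(t)+c\kappa^2\theta)(n_-(t)+c\kappa^2\theta)}.$$
For $\operatorname{Re}y>0$ it follows that
$$|g(y)|\le C\sin(\pi s/2)\,(1+\operatorname{Re}y)^{-1-s},\qquad |g'(y)|\le C(\operatorname{Re}y)^{-2-s}.\tag{13}$$

Write $G=G_1+K$ according to (12), extending both terms to $x<0$ by conjugation. Then
$$|G_1-G_0|\le o(1)W,\qquad|K|\le CW,\qquad|K+K(\cdot+\pi\kappa)|\le C\kappa W.$$
For the first bound, $G_1/G_0=1+O(\kappa^{1/2})$ when $|x|\le\kappa^{-1/2}$. Beyond that range, both functions are $O(e^{-\mu|x|/2})=o(1)W$. The other two bounds follow from (13), treating $|x|\le1$ and $|x|\ge1$ separately. The shift by $\pi\kappa$ reverses the sign of $e^{-ix/\kappa}$.

**The estimate.** We have $W*W^2\le CW$. Indeed $e^{-\mu|\cdot|}*e^{-2\mu|\cdot|}\le Ce^{-\mu|\cdot|}$, and $(1+|x|)^{-1-s}$ dominates its convolution square up to a constant.

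Put $F=f(R)$, so that $|F|+|F'|\le CW^2$. The identity
$$2K*F=\big(K+K(\cdot+\pi\kappa)\big)*F+K*\big(F-F(\cdot+\pi\kappa)\big)$$
gives $|K*F|\le C\kappa W$. Hence $|(G-G_0)*F|\le o(1)W$.

The difference $w=u-R$ satisfies $w=(G-G_0)*F+G*(f(u)-f(R))$. Since $2s>2$, we have $|f(u)-f(R)|\le C\|w\|_\infty(W^2+|w|^2)$. Therefore
$$|w|\le\eta\,(W+W*|w|^2),\qquad\text{with }\eta\to0\text{ as }\kappa\to0.$$

Let $h=\sup(|w|-W)_+$, which is at most $1$ for small $\kappa$. Inserting $|w|^2\le2W^2+2h^2$ gives
$$|w|\le C\eta\,(W+h^2).$$
Once $C\eta\le\frac12$, this implies $h\le h^2/2$, so $h=0$. Thus $|w|\le C\eta W$. This **proves part 4** and completes the proof of Theorem 1. ∎

## Appendix. Proof of Proposition 2

We show that, for a sequence of masses, the exponential and algebraic tails of $u$ cancel at a point. To bound the algebraic tail from below, we continue an approximation of $u$ almost to the complex singularities of the soliton, as in exponential asymptotics [KS].

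Let $\frac74\le s<2$ and $\delta=\sin(\pi s/2)$. We take $\delta$ small, and then $\kappa$ small depending on $s$. Constants in $C$, $O$ and $\asymp$ are now independent of both $s$ and $\kappa$. This applies to (13), since $n_\pm$ has no zero at $s=2$ either. The symbol $o(1)$ refers to $\kappa\to0$ with $s$ fixed.

Call $w$ *Hermitian* if $w(-x)=\overline{w(x)}$ for real $x$. By uniqueness, $u$ is Hermitian. By uniqueness and Lemma 3, $(u,\theta)\in L^\infty\times\mathbb R$ depends continuously on $\kappa$.

### Step 1. Normalization

Write $\zeta=\zeta_1+i\zeta_2$, and define $U$ and $k$ by
$$u(x)=\Big(\frac{\zeta_2}{2\operatorname{Re}\alpha}\Big)^{1/(2s)}e^{i\zeta_1x}U(\zeta_2x),\qquad k=\frac{\zeta_1+1/\kappa}{\zeta_2}\sim\frac1{\mu\kappa}.$$
Then $U\to S:=R_1$ uniformly, and $U=\mathcal G*f(U)$. The kernel $\mathcal G$ is continuous and Hermitian, and for $x\ge0$,
$$\mathcal G(x)=\tfrac12(1+i\epsilon)e^{-x}+e^{-ikx}H(x),\qquad H(z)=\frac{\kappa}{2\operatorname{Re}\alpha}\,g\Big(\frac z{\kappa\zeta_2}\Big),$$
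with $\epsilon$ real. From (13) and $\mathcal G(0)\in\mathbb R$ we get
$$|H(z)|\le C\delta k^{-1}(1+k\operatorname{Re}z)^{-1-s},\qquad|\epsilon|\le C\delta/k.$$
Rescaling $t$ in the integral for $g$ gives, for some $b_s>0$,
$$H(z)=(b_s+o(1))\,k^{-2-s}z^{-1-s}\quad\text{uniformly for }|z|\ge1,\ |\arg z|\le\pi/3.\tag{14}$$

Split $\mathcal G=\mathcal G_0+\mathcal G_1+\mathcal G_2$, with $\mathcal G_0=\frac12e^{-|x|}$ and $\mathcal G_1=-i\epsilon\mathcal G_0'$. We have $\|\mathcal G-\mathcal G_0\|_1\to0$. The integral for $g$ gives $\int_0^\infty|g'|\le C$, so $\|\mathcal G'\|_1\le C$.

Let $Mw=(2s+1)w_e+w_o$, where $w_e,w_o$ are the even and odd parts. For Hermitian $w$ we have $f'(S)w=S^{2s}Mw$. On bounded continuous Hermitian functions, the operator
$$\mathcal Aw=w-\mathcal G_0*(S^{2s}Mw)$$
is the identity minus a compact operator. It is injective by the Wronskian argument of §5, since no nonzero real combination of $S'$ and $iS$ is Hermitian. By continuity in $s\in[\frac74,2]$, $\|\mathcal A^{-1}\|\le C$.

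### Step 2. Linear estimates in a complex domain

Put $X=\pi/(2s)$, $L=(kX-1)/2$, $\chi=\mathbf 1_{[-L,L]}$, and
$$\Omega=\{z=x+iy:\ k|y|+2|x|\le2L\},$$
$$d(z)=\min(1,|z-iX|,|z+iX|),\qquad q(z)=\frac{z^2+4X^2}{k(z^2+X^2)}.$$
On the rhombus $\Omega$, the functions $S$ and $q$ are even, holomorphic and nonzero, with
$$|S|\asymp e^{-|x|}d^{-1/s},\qquad|q|\asymp(kd)^{-1}\le1.$$
For fixed $a\ge\frac32$, the integral of $d^{-a}$ along the vertical segment from $x$ to $z$ is $O(d(z)^{1-a})$.

For $p$ continuous on $\Omega$ and holomorphic inside, put $[p]_j=\sup_\Omega|p/q^j|$. Let $\mathcal B$ be the real Banach space of Hermitian such functions, with norm $\|p\|=[p_e]_2+[p_o]_1$. Then $[p]_1\le C\|p\|$ and $\|p\|\le C[p]_2$. Let $T_ip$ be the holomorphic extension, from $[-L,L]$, of $S^{-1}\cdot\big(\mathcal G_i*(\chi S^{2s+1}p)\big)$. We prove:

- **(a)** $[T_0p]_j\le C[p]_j$ and $[T_1p]_{j+1}\le C\delta[p]_j$ for $j=0,1,2$.
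- **(b)** $[T_2p]_2\le C\delta[p]_0$.
- **(c)** $1-T_0M$ has a right inverse on $\mathcal B$ of norm at most $C$.

*Proof of (a).* Let $[p]_j=1$. On $[-L,L]$, the function $\phi=ST_0p$ satisfies $\phi''=\phi-S^{2s+1}p$ and $|\phi|+|\phi'|\le Ck^{-j}e^{-|x|}$. The ODE extends $\phi$ to $\Omega$. Variation of constants along vertical segments gives $|\phi|+d|\phi'|\le C|Sq^j|$. Finally, $T_1p=-i\epsilon\phi'/S$.

*Proof of (b).* Let $[p]_0=1$, $F=S^{2s+1}p$ and $H^*(z)=\overline{H(\bar z)}$. The extension is given by
$$(ST_2p)(z)=\int_{-L}^ze^{-ik(z-w)}H(z-w)F(w)\,dw+\int_z^Le^{-ik(z-w)}H^*(w-z)F(w)\,dw.$$
Integrate along the path
$$w(t)=t+i\min\big(y+2|t-x|/k,\ 2(L-|t|)/k\big),\qquad|t|\le L.$$
It lies in $\Omega$ and passes through $-L$, $z$ and $L$. On it,
$$|e^{-ik(z-w)}|\le e^{2|t|-2|x|},\qquad |F(w)|\le Ce^{-2|t|}d_t^{-a},$$
where $a=2+1/s$ and $d_t=\min(1,|t|+1/k)$. Since $a\le1+s$ and $d_t^{-a}\asymp1+k^a(1+k|t|)^{-a}$,
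$$|ST_2p|\le C\delta e^{-2|x|}\int\frac{d_t^{-a}\,dt}{k(1+k|x-t|)^{1+s}}\le C\delta k^{-2}e^{-2|x|}d_x^{-a}.$$
On $\partial\Omega$ we have $d\asymp d_x$, so $|T_2p/q^2|\le C\delta$ there. The maximum principle gives (b).

*Proof of (c).* It suffices to treat $p\in\mathcal B$ even (with $j=2$) or odd (with $j=1$), normalized by $[p]_j=1$. For large $L$, inserting $\chi$ in $\mathcal A$ preserves the bound on its inverse. So we can solve
$$\phi=\mathcal G_0*\big(\chi S^{2s}M(\phi+Sp)\big)\quad\text{on }\mathbb R.$$
The solution has the parity of $p$, and the equation gives $|\phi|+|\phi'|\le Ck^{-j}e^{-|x|}$. On $[-L,L]$,
$$-\phi''+\phi-V\phi=VSp,$$
where $V=(2s+1)S^{2s}$ in the even case and $V=S^{2s}$ in the odd case. This ODE extends $\phi$ to $\Omega$. By Gronwall's inequality, the same bound holds for $|y|\le X/2$.

For $|y|\ge X/2$, use the homogeneous solution $Y=S'$ in the even case and $Y=S$ in the odd case. There $|Y|\asymp e^{-|x|}d^{1-j-1/s}$, and
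$$\big(Y^2(\phi/Y)'\big)'=-YVSp=O\big(k^{-j}e^{-2|x|}d^{-2j-1-2/s}\big).$$
One vertical integration gives $|(\phi/Y)'|\le Ck^{-j}d^{-2}$. A second gives $|\phi|\le C|Sq^j|$. Then $h=p+\phi/S$ solves $h-T_0Mh=p$, with $\|h\|\le C$.

### Step 3. An approximate solution

For small $h\in\mathcal B$, put $p_h(z)=(1+h(z))^{s+1}(1+h(-z))^s$. On $[-L,L]$ we have $f(S(1+h))=S^{2s+1}p_h$. The equation $1+h=(T_0+T_1+T_2)p_h$ can be written
$$(1-T_0M)h=(T_01-1)+T_11+T_0(p_h-1-Mh)+T_1(p_h-1)+T_2p_h.$$
The first term on the right is
$$T_01-1=-\frac{\cosh z}{S(z)}\int_L^\infty e^{-t}S^{2s+1}\,dt=O(e^{-2sL}).$$
The second is odd, so its norm is $O(\delta)$ by (a). Also $[p_h-1-Mh]_2\le C\|h\|^2$ and $[p_h-1]_1\le C\|h\|$, with the corresponding bounds for differences.

By (a) and (b), on a ball of small radius $\nu$ the right side has norm at most $C(\delta+\nu^2)$ and Lipschitz constant at most $C(\delta+\nu)$. By (c), the contraction principle gives a solution with $\|h\|\le C\delta$.

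Set $\tilde U=\mathcal G*(\chi S^{2s+1}p_h)$. Then $\tilde U=S(1+h)$ on $[-L,L]$, where $h=O(1/k)$. Hence $\tilde U=\mathcal G*(\chi f(\tilde U))$ on $\mathbb R$.

### Step 4. The two tails

For $x\ge L$ we have $\tilde U(x)=Ae^{-x}+e^{-ikx}B(x)$, where $A\to A_0=\frac12\int e^tS^{2s+1}>0$ and
$$B(x)=\int_\Sigma H(x-w)\,e^{ikw}S^{2s+1}(w)\,p_h(w)\,dw.$$
Here $\Sigma$ is the upper boundary of $\Omega$, from $-L$ to $L$. On it $|e^{ikw}|=e^{2|\operatorname{Re}w|-2L}$, so
$$\int_\Sigma(1+|w|)\,|e^{ikw}S^{2s+1}|\,|dw|\le Ck^{1+1/s}e^{-2L}.\tag{15}$$
In particular $|\tilde U|\le Ce^{-L}$ outside $[-L,L]$.

The bound (15) has the size of the unperturbed integral. Indeed, Euler's beta integral and Stirling's formula give
$$B_0:=\int_{\mathbb R}e^{ikt}S^{2s+1}\,dt\asymp\Big|\Gamma\Big(1+\frac{1+ik}{2s}\Big)\Big|^2\asymp k^{1+1/s}e^{-2L}.$$
The region $|t|>L$ contributes only $O(e^{-4L})$ to $B_0$. Since $p_h=1+O(\delta)$, (14) and (15) give, for $x\ge3L/2$,
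$$B(x)=(1+O(\delta))\,\omega(x),\qquad\omega(x):=b_sB_0k^{-2-s}x^{-1-s}>0.$$
Cauchy's estimate for $H'$ likewise gives $B'=O(\omega)$.

The Hermitian function $Z=U-\tilde U$ satisfies
$$Z=\mathcal G*\big(f(U)-f(\tilde U)+(1-\chi)f(\tilde U)\big).$$
Both $U$ and $\tilde U$ tend uniformly to $S$, so $\|\mathcal AZ\|_\infty\le o(1)\|Z\|_\infty+Ce^{-4L}$. Hence $\|Z\|_\infty\le Ce^{-4L}$. Since $\|\mathcal G'\|_1\le C$, the same bound holds for $Z'$.

On $[3L/2,4L]$ we have $\omega=e^{-(2+o(1))L}$. Put $\rho(x)=A_0e^{-x}/\omega(x)$. At the points of this interval where $\rho\le3$,
$$U/\omega=\rho+e^{-ikx}+O(\delta),\qquad U'/\omega=-ik\big(e^{-ikx}+O(\delta)\big)\ne0.\tag{16}$$

### Step 5. A simple zero

Let $\ell$ be a large odd integer and $x_\ell=\pi\ell/k$. As $\kappa$ decreases, $x_\ell/L$ passes continuously from $3$ to $7/4$. This happens at values of $\kappa$ that tend to $0$ as $\ell\to\infty$. Meanwhile $\rho(x_\ell)$ passes from small to large values. Choose a subinterval of $\kappa$ on which $\rho(x_\ell)\in[\frac12,2]$, with the values $\frac12$ and $2$ at its ends.

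For $x=x_\ell+\varphi/k$ with $|\varphi|\le\pi/6$, (16) reads
$$U/\omega=\rho(x_\ell)-\cos\varphi+i\sin\varphi+O(\delta).$$
This function is continuous on a rectangle in $(\kappa,\varphi)$. Its real part has opposite signs on one pair of opposite sides, and its imaginary part has opposite signs on the other pair. By the Poincaré–Miranda theorem it has a zero. By (16), for arbitrarily small $\kappa$ there is therefore an $x_0$ with $u(x_0)=0\ne u'(x_0)$.

Suppose such a profile $u$ lies in $H^{\sigma+s}$, where $\sigma=2s+\frac32$. Then $f(u)\in H^\sigma$ by (5). Write $u=(x-x_0)w$, with
$$w(x)=\int_0^1u'(x_0+t(x-x_0))\,dt.$$
Then $w\in H^\sigma_{\rm loc}$ and $w(x_0)\ne0$. So $f(x-x_0)=f(u)/f(w)$ belongs to $H^\sigma$ near $x_0$. This is false: away from $0$, the Fourier transform of $|x|^{2s}x$ is a nonzero multiple of $|\xi|^{-\sigma-1/2}\operatorname{sgn}\xi$. ∎
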